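# Trade-off between size and certified accuracy for quantum separability-entanglement classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Ensemble classifiers built on the convex hull approximation (CHA), such as BCHA and RUSBCHA, sort random states into separable and entangled ones without any error guarantee. We replace the vertices of the hull by continuous families of product states on which partial transposition decides separability exactly. For two qutrits, the resulting block hull approximation (BHA) reaches accuracy $\Delta$ with a semidefinite program of size $O(1/\Delta)$. The best size previously proved is, to our knowledge, $O(1/\Delta^2)$, and CHA needs at least $1/\Delta^4$. The exponent also improves in every other dimension. BHA needs no training and never calls an entangled state separable. On the two-qutrit distribution used for BCHA and RUSBCHA, its average error with $m$ blocks is $O(\log^2m/m)$ at every class imbalance, whereas every hull of $m$ pure product states has average error $\Omega(m^{-1/3})$. A cascade of these programs reaches error $\eta$ with only $O(\log^3(1/\eta))$ blocks in expectation.

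## I. Introduction

Machine learning is now a common tool for recognizing entanglement [1–4]. It is attractive because the separability problem is NP-hard [5], while the positive partial transpose (PPT) criterion is complete only for $d_Ad_B\le6$ [6, 7]. Beyond those dimensions, no finite semidefinite program (SDP) describes the separable states exactly [8].

One therefore approximates. Symmetric extensions [9] give SDPs whose convergence was quantified in Ref. [10]. Ohst *et al.* [11] replace the state space of one party by a polytope. Recent algorithms [12] and lower bounds [13] address growing dimensions. Our concern is high accuracy in fixed dimensions, where the best proved SDP size for accuracy $\Delta$ is, to our knowledge, $O(\Delta^{-(d_A-1)})$ for $d_A\le d_B$ [10].

Lu *et al.* [2] introduced CHA and combined it with bagging (BCHA). Mohanty *et al.* [1] observed that the two classes are imbalanced, and that BCHA can then have poor average accuracy. Their boosted classifier, RUSBCHA, improves this measure for two qubits and performs much like BCHA on their full two-qutrit dataset. These findings are empirical, and the two-qutrit labels themselves come from a finite hull.

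In this work we improve the hull on which these classifiers rest. We obtain (a) a smaller exponent for the size of the approximation, (b) error bounds against the true labels at every prevalence, and (c) a cascade of polylogarithmic expected size. The closest earlier idea is in Ref. [11], which combines a polytope on one party with the PPT criterion on two *other parties*. We apply exact criteria to *subspaces of one party*, which gives a gain already for bipartite states. All results are analytical.

## II. Setting up the stage

### A. Hulls and their scores

Write $[v]=|v\rangle\langle v|$ and $n=d_Ad_B$. Let $\mathrm{Sep}$ be the set of separable states and $K$ the cone it generates. For a closed convex cone $\mathcal C\subseteq K$ containing $I$, the score of a state $\rho\ne I/n$ is

$$
\alpha_{\mathcal C}(\rho)=\max\{\alpha\ge0:\ \alpha\rho+(1-\alpha)I/n\in\mathcal C\}.
$$

The true score is $\alpha=\alpha_K$, and $\rho$ is separable exactly when $\alpha(\rho)\ge1$. We measure accuracy by the gap

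$$
\Delta(\mathcal C)=\sup_\rho\big(1-\alpha_{\mathcal C}(\rho)/\alpha(\rho)\big).
$$

In CHA, $\mathcal C$ is generated by $I$ and $m$ pure product states, and the prediction is "separable" when $\alpha_{\mathcal C}\ge1$. BCHA and RUSBCHA pass this score to an ensemble of learners.

### B. Two exact criteria

We use two published theorems.

* **(E1)** A positive operator on $\mathbb C^2\otimes\mathbb C^2$ or $\mathbb C^2\otimes\mathbb C^3$ is separable if and only if it is PPT [7].
* **(E2)** A positive operator $\sigma$ on $\mathbb C^2\otimes\mathbb C^{d}$ with $\sigma=\sigma^{T_A}$ is separable, for every $d$ [14].

By (E1), the two-qubit task of Ref. [1] has an exact solution. The two-qutrit task is the substantial one.

## III. Block hull approximation (BHA)

Fix an integer $k\ge1$ and put

$$
t=\frac1{2k^2},\qquad \Gamma_k=\{(p+iq)/k:\ p,q\in\mathbb Z,\ |p|,|q|\le k\}.
$$

We specify a list of $m$ matrices $V$ of size $d_A\times2$, together with a constraint on blocks $\sigma_V$ acting on $\mathbb C^2\otimes\mathbb C^{d_B}$.

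**Two qutrits.** For each $\gamma\in\Gamma_k$, take the matrices with columns $(e_0,\ e_1+\gamma e_2)$ and $(e_0,\ e_2+\gamma e_1)$. Their ranges are projective lines through the common point $e_0$. Require $\sigma_V\ge0$ and $\sigma_V^{T_A}\ge0$. Here $m=2(2k+1)^2$.

**Other dimensions.** For each index $l$, let $l'=l+1\bmod d_A$. Take all matrices with columns $(c,e_{l'})$, where

$$
c=e_l+\sum_{j\ne l}\gamma_je_j,\qquad \gamma_j\in\Gamma_k,\qquad \operatorname{Re}\gamma_{l'}=0 .
$$

Require $\sigma_V\ge0$ and $\sigma_V=\sigma_V^{T_A}$. Here $m=d_A(2k+1)^{2d_A-3}$.

In both cases, the block hull is the closed cone

$$
L_k=\Big\{\sum_V(V\otimes I)\,\sigma_V\,(V\otimes I)^\dagger\Big\}.
$$

Its score $\alpha_k$ is the value of an SDP with $m$ blocks of fixed size. The BHA classifier predicts "separable" when $\rho\in L_k$, that is, when $\alpha_k\ge1$.

**Theorem 1.** *We have $L_k\subseteq K$, and $\rho+tI\in L_k$ for every separable state $\rho$. Consequently,*

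$$
\alpha_k\le\alpha\le(1+nt)\,\alpha_k .
$$

*Thus $\Delta(L_k)\le(36+o(1))/m$ for two qutrits, and $\Delta(L_k)=O(m^{-2/(2d_A-3)})$ in any other fixed dimensions.*

*Proof.* The inclusion follows from (E1) and (E2). Each basis vector $e_j$ is a column of some $V$, so

$$
\sum_j[e_j]\otimes P_j\in L_k\qquad\text{whenever all }P_j\ge0. \tag{1}
$$

By convexity it suffices to treat $\rho=[a\otimes b]$ with unit vectors $a,b$.

Consider two qutrits. If $a_1=a_2=0$, use (1). Otherwise assume $|a_2|\le|a_1|$, the other case being symmetric. Round the real and imaginary parts of $a_2/a_1$ to neighboring multiples of $1/k$, independently and without bias. This gives a random $\gamma=a_2/a_1+\xi\in\Gamma_k$ with

$$
\mathbb E\xi=0,\qquad \mathbb E|\xi|^2\le t,\qquad |\xi|\le\sqrt2/k. \tag{2}
$$

The vector $a_\xi=a+a_1\xi e_2=a_0e_0+a_1(e_1+\gamma e_2)$ lies on one of the lines. Hence $L_k$ contains

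$$
\mathbb E[a_\xi\otimes b]=\rho+|a_1|^2\,\mathbb E|\xi|^2\,[e_2\otimes b].
$$

The difference between $tI$ and the last term has the form (1). Therefore $\rho+tI\in L_k$.

In other dimensions, let $a_l$ be a coordinate of largest modulus, and choose the phase so that $a_l>0$. Round all real and imaginary parts of the ratios $a_j/a_l$ in the same way, except $\operatorname{Re}(a_{l'}/a_l)$. The rounded vector is $Vv$ with $v\in\mathbb R^2$, and $[v\otimes b]$ is an admissible block. By independence, the average is $\rho+\sum_jc_j[e_j\otimes b]$ with $0\le c_j\le t$. Again (1) completes the argument.

Finally, apply this to $\alpha\rho+(1-\alpha)I/n$ and divide by $1+nt$. This replaces $\alpha$ by $\alpha/(1+nt)$. ∎

The pure two-qutrit product states have eight real parameters. CHA discretizes all eight and a polytope discretizes four. BHA discretizes two.

## IV. Evaluation setup

### A. State distributions

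We consider three standard distributions.

* $\mu_{\rm HS}$ is the flat Hilbert–Schmidt measure.
* $\mu_0$ has Haar eigenvectors and an independent spectrum that is uniform on the simplex [15].
* $\mu_{1/2}$ has Haar eigenvectors and an independent spectrum with density proportional to $\prod_i\lambda_i^{-1/2}$. This is the distribution of Refs. [1, 2].

Each gives positive probability to $\mathrm{Sep}$, which has $I/n$ as an interior point [15]. For two qutrits, each also gives positive probability to the PPT entangled states, a set with nonempty interior [16].

### B. Performance measures

Separable states form the positive class. Let $\pi\in(0,1)$ be their prevalence, and define the miss rate

$$
\beta(\mathcal C)=\mu(\mathrm{Sep}\setminus\mathcal C)/\mu(\mathrm{Sep}).
$$

An inner hull has no false positives. Its overall error (OE), average error (AE), F-measure and G-mean are therefore

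$$
\mathrm{OE}=\pi\beta,\qquad \mathrm{AE}=\frac\beta2,\qquad F=\frac{2(1-\beta)}{2-\beta},\qquad G=\sqrt{1-\beta}. \tag{3}
$$

Here $G$ uses the usual specificity $TN/(TN+FP)$. Random under-sampling and the removal of non-PPT states leave the distribution of the separable class unchanged. A bound on $\beta$ thus covers all the class ratios considered in Ref. [1].

## V. Results and Discussion

### A. Result 1: Accuracy for varying $m$

The next bounds follow from a standard covering argument; compare Ref. [17].

**Proposition 2.** *Let $\mathcal C$ be generated by $I$ and one of the following families. Then $\Delta(\mathcal C)\ge\min\{x,1/2\}$.*

1. *A set of $m$ pure product states, with $x=m^{-1/(d_A+d_B-2)}$.*
2. *All $[a\otimes b]$ with $a$ among $m$ given vectors, with $x=m^{-1/(d_A-1)}$.*
3. *For two qutrits, all $[a\otimes b]$ with $a$ on $m$ given projective lines, with $x=1/(2m)$.*

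*Proof.* Fix $y<\min\{x,1/2\}$. A Haar unit vector in $\mathbb C^d$ has squared overlap above $1-y$ with a given unit vector with probability $y^{d-1}$. For a given two-dimensional subspace of $\mathbb C^3$, the corresponding probability is $1-(1-y)^2\le2y$.

In each case a union bound gives a unit product vector $u$ with $\langle u|\sigma|u\rangle\le1-y$ for every state $\sigma\in\mathcal C$. Hence $\alpha_{\mathcal C}([u])\le1-y$, while $\alpha([u])=1$. ∎

Table I compares the methods. Case 3 shows that no other choice of lines improves the two-qutrit exponent.

**Table I.** Program size for gap $\Delta$ in fixed dimensions $d_A\le d_B$.

| Method | Two qutrits | Qubit–qudit | General |
|---|---|---|---|
| CHA, necessary | $\Delta^{-4}$ | $\Delta^{-d_B}$ | $\Delta^{-(d_A+d_B-2)}$ |
| Fixed polytope on $A$ [11], necessary | $\Delta^{-2}$ | $\Delta^{-1}$ | $\Delta^{-(d_A-1)}$ |
| Symmetric extensions, bound of Ref. [10] | $\Delta^{-2}$ | $\Delta^{-1}$ | $\Delta^{-(d_A-1)}$ |
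| **BHA, sufficient** | $\Delta^{-1}$ | $\Delta^{-1/2}$ | $\Delta^{-(d_A-3/2)}$ |

The gain appears at modest sizes. For the Tiles state, Ref. [2] reports $\alpha>0.8648$, whereas its hull of $10^5$ random vertices reaches $0.7459$. Given the first figure, Theorem 1 guarantees $\alpha_6\ge\frac89\alpha>0.768$. This takes 338 blocks, or about $1.2\times10^4$ real variables.

### B. Result 2: Error at arbitrary prevalence

Suppose a map $F_k$ sends every separable state into $L_k$. Then $\rho\in L_k$ certifies separability, and $F_k(\rho)\notin L_k$ certifies entanglement. Neither certificate applies with probability

$$
u_k=\Pr(F_k(\rho)\in L_k)-\Pr(\rho\in L_k). \tag{4}
$$

Every missed separable state is undecided, so $\beta(L_k)\le u_k/\mu(\mathrm{Sep})$.

**Theorem 3.**

*(a) In any dimensions, let $p=n^2-1$ for $\mu_{\rm HS}$ and $p=n-1$ for $\mu_0$. With $F_k(\rho)=\rho+tI$,*

$$
\beta(L_k)\le pnt,\qquad u_k\le(1+nt)^p-1 .
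$$

*(b) For two qutrits and $\mu_{1/2}$, there is a map $F_k$ for which both $u_k$ and $\beta(L_k)$ are $O(\log^2m/m)$.*

*Proof of (a).* Contracting a set of states toward $I/n$ by a factor $s$ multiplies its measure by $s^p$. For $\mu_0$, this holds because the contraction fixes the eigenvectors and dilates the spectral simplex.

Let $A=\{\rho:\rho+tI\in L_k\}$. Theorem 1 gives $A\supseteq\mathrm{Sep}$, and contraction by $(1+nt)^{-1}$ sends $A$ into $L_k$. Thus $\mu(A)\le(1+nt)^p\mu(L_k)$. Both bounds follow. ∎

Part (b) needs a further idea. Under $\mu_{1/2}$, an eigenvalue falls below $t$ with probability of order $\sqrt t$, so white noise would lose half the exponent. Appendix A constructs noise that only rescales the smallest eigenvalue, and Appendix B uses it to prove (b).

For a concrete size, take $k=111$. Then $m=99458$, just below the largest $m$ in Ref. [1]. Equation (3) gives $\mathrm{AE}<0.15\%$ for $\mu_0$ and $\mathrm{AE}<1.5\%$ for $\mu_{\rm HS}$, at every prevalence.

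No placement of vertices gives CHA a comparable rate.

**Theorem 4.** *For two qutrits and each of the three distributions, there is $c>0$ such that every hull of $I/9$ and $m$ pure product states has $\mathrm{AE}\ge c\,m^{-1/3}$.*

The proof is in Appendix C. On the distribution of Ref. [1], average error $\eta$ therefore requires $\Omega(\eta^{-3})$ vertices, while $O(\eta^{-1}\log^2(1/\eta))$ blocks suffice.

### C. Result 3: A cascade of certified tests

As in boosted cascades [18], we can reserve large programs for difficult inputs. Run the two tests above for $k=1,2,4,\dots,2^J$, and stop at the first certificate. If none appears, predict "entangled".

**Theorem 5.** *For two qutrits and $0<\eta<1/2$, a suitable $J$ gives no false positives and miss rate at most $\eta$. The expected total number of blocks is*

* *$O(\log(1/\eta))$ for $\mu_{\rm HS}$ and $\mu_0$;*
* *$O(\log^3(1/\eta))$ for $\mu_{1/2}$.*

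*The bounds are uniform in the prevalence, with or without the removal of non-PPT states. For a qubit and a fixed qudit under $\mu_{\rm HS}$ or $\mu_0$, the untruncated cascade certifies almost every state with a finite expected number of blocks.*

*Proof.* For two qutrits, stage $j$ uses $O(4^j)$ blocks. It is reached with probability at most $u_{2^{j-1}}$, which Theorem 3 bounds by $O(4^{-j})$ or $O(j^24^{-j})$. The expected total is thus $O(J)$ or $O(J^3)$, and $J=O(\log(1/\eta))$ gives the required miss rate.

Conditioning on the separable, entangled or PPT entangled class multiplies these probabilities by at most a constant. The bounds therefore hold for every mixture of the classes.

For a qubit and a qudit, stage $j$ uses $O(2^j)$ blocks and is reached with probability $O(4^{-j})$. The resulting series converges. ∎

The two-qutrit rate $1/m$ is exactly what balances the cost of a stage against the chance of reaching it. An undecided probability of order $m^{-1/2}$ would give expected size of order $1/\eta$.

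## VI. Conclusion

BHA halves the best known size exponent for two-qutrit and qubit–qudit separability, and lowers it by $1/2$ in general. It turns the empirical robustness to imbalance sought with RUSBCHA into a guarantee on OE, AE, F-measure and G-mean.

The comparison has limits.

* We have not evaluated the absolute constant for $\mu_{1/2}$, which also enters the map $F_k$.
* Theorem 4 concerns the decision rule of the hull itself. We prove no lower bound for ensembles trained on its score, or for the state-adapted refinements of Refs. [2, 11].
* We count program size and assume that the programs are solved exactly. Methods from algebraic geometry already give polylogarithmic dependence on accuracy in fixed dimensions [19], so we claim no record for worst-case running time.

Whether another family of SDPs can beat the size $1/\Delta$ for two qutrits is not settled here.

## Appendix A: Noise that respects the smallest eigenvalue

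From here on $d_A=d_B=3$, and $\|\cdot\|$ denotes the Euclidean or operator norm. Put $\Phi=\sum_je_j\otimes e_j/\sqrt3$ and $Q=I-[\Phi]$. Let $L_k^*$ be the cone of Hermitian $W$ that are nonnegative on $L_k$.

**Lemma 6.** *There are absolute constants $C_0,k_0$ with the following property. Let $k\ge k_0$ and $W\in L_k^*$, and put $q=\operatorname{Tr}WQ$ and $r=\langle\Phi|W|\Phi\rangle$. Then $q\ge0$, $r\ge-q$, and every $\sigma\in K$ satisfies*

$$
\operatorname{Tr}W\sigma\ge-C_0t\,\big(q\operatorname{Tr}\sigma+r\langle\Phi|\sigma|\Phi\rangle\big).
$$

*Proof.* Write $Y(u)=\langle u|W|u\rangle$. For $w\in[0,1]$, put $D_w=Q+w[\Phi]$ and $W_w=D_wWD_w$. Assume $k\ge2$.

*Step 1: Rounding at fixed overlap with $\Phi$.* Let $u=a\otimes b=D_wz$ with $\|z\|\le2$, so that $\|u\|\le2$. The rounding in Theorem 1 has the form $a_\xi=(I+\xi Z)a$, where $Z$ is $|e_2\rangle\langle e_1|$ or $|e_1\rangle\langle e_2|$. Take $\xi=0$ if $a_1=a_2=0$. Set

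$$
u_\xi=a_\xi\otimes(I-\xi Z^T)b,\qquad
\delta=u_\xi-u=\xi(Z\otimes I-I\otimes Z^T)u-\xi^2(Z\otimes Z^T)u .
$$

Since $\langle\Phi|a\otimes b\rangle=a^Tb/\sqrt3$ and $Z^2=0$, we have $\delta\perp\Phi$. Hence $u_\xi=D_w(z+\delta)$. By (2), $\|\mathbb E\delta\|\le2t$ and $\mathbb E\|\delta\|^2\le36t$. Expanding $0\le\mathbb EY(u_\xi)$ gives

$$
Y(u)\ge-44\,t\,\|W_w\|. \tag{A1}
$$

*Step 2: A family of norms.* Choose a Haar unit vector $a$, a uniform unit vector $b$ with $a^Tb=0$, and an independent $\zeta$ uniform in the unit disc. Define

$$
x=a\otimes b,\qquad y=wQ(a\otimes\bar a)+\Phi/\sqrt3,\qquad z=x+\zeta y .
$$

Then $\|z\|\le2$, and $u=D_wz=a\otimes(b+w\zeta\bar a)$ is a product vector.

We claim that $H\mapsto\mathbb E|\langle z|H|z\rangle|$ is a norm on Hermitian operators for every $w\in[0,1]$. Suppose it vanishes. By continuity and expansion in $\zeta$,

$$
\langle x|H|x\rangle=\langle x|H|y\rangle=\langle y|H|y\rangle=0
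$$

for all admissible $a,b$. The first identity then holds for $x=a\otimes(a\times v)$ with arbitrary $a,v\in\mathbb C^3$. It is a polynomial identity in these variables and their conjugates, so $\langle x'|H|x\rangle=0$ for any two such vectors.

These vectors include $e_i\otimes e_j$ and $(e_i+e_j)\otimes(e_i-e_j)$ for $i\ne j$, so they span $\Phi^\perp$. Thus $QHQ=0$. The second identity now gives $QH\Phi=0$, and the third gives $\langle\Phi|H|\Phi\rangle=0$. This proves the claim.

By compactness in $w$, there is an absolute $C_1$ such that $\|H\|\le C_1\mathbb E|\langle z|H|z\rangle|$.

*Step 3: Conclusion.* Take $H=W_w$ and apply (A1) to the negative part of $Y$:

$$
\|W_w\|\le C_1\big(\mathbb EY(u)+88t\|W_w\|\big).
$$

Choose $k_0$ so that $176C_1t\le1$ for $k\ge k_0$. Then $\|W_w\|\le2C_1\mathbb EY(u)$.

The distribution of $u$ is invariant under $U\otimes\bar U$, so $\mathbb E[u]$ is a combination of $Q$ and $[\Phi]$. Using $\mathbb E\|u\|^2=1+w^2/2$ and $\mathbb E|\langle\Phi|u\rangle|^2=w^2/6$, we find

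$$
\mathbb EY(u)=\frac{3+w^2}{24}\,q+\frac{w^2}{6}\,r .
$$

This quantity is nonnegative. The cases $w=0$ and $w=1$ give $q\ge0$ and $q+r\ge0$. It follows that $\|W_w\|\le C_1(q+w^2r)/3$.

Finally, any unit product vector $u$ equals $D_wz$ with $w=|\langle\Phi|u\rangle|$ and $\|z\|\le\sqrt2$. By (A1), $Y(u)\ge-15C_1t(q+w^2r)$. Summing over a decomposition of $\sigma$ proves the lemma with $C_0=15C_1$. ∎

**Lemma 7.** *Let $\rho$ be a separable state, and let $\psi$ be a unit vector with $\lambda=\langle\psi|\rho|\psi\rangle\le1/9$. Let $s_1,s_2,s_3>0$ be the squared Schmidt coefficients of $\psi$, and put $\kappa=s_1s_2s_3$. If $k\ge k_0$ and $\varepsilon=5C_0t/\kappa\le1$, then*

$$
\rho+\varepsilon N\in L_k,\qquad N=I-(1-\lambda)[\psi].
$$

*Proof.* Write $\psi=\sum_j\sqrt{s_j}f_j\otimes g_j$, and note that $\Phi=\sum_jf_j\otimes\bar f_j/\sqrt3$. Define $Mg_j=\sqrt{s_j}\bar f_j$ and $\Lambda(X)=(I\otimes M)X(I\otimes M)^\dagger$.

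The map $\Lambda$ is invertible and acts only on $B$, so it maps each of $K$ and $L_k$ onto itself. Also $\|M\|\le1$, $\operatorname{Tr}\Lambda(I)=3$ and $(I\otimes M)^\dagger\Phi=\psi/\sqrt3$.

Put $N_0=Q+\lambda[\Phi]$, $v_{ij}=f_i\otimes\bar f_j$ and $d_{ij}=v_{ii}-v_{jj}$. Since $\sum_js_j=1$, the operator $R=\Lambda(N)-\kappa N_0$ equals

$$
\lambda\sum_j(s_j-\kappa)[v_{jj}]
+\sum_{i<j}\Big\{(1-\lambda)\big(s_is_j-\tfrac\kappa3\big)[d_{ij}]+(s_j-\kappa)[v_{ij}]+(s_i-\kappa)[v_{ji}]\Big\}.
$$

All coefficients are nonnegative, and each brace is a two-qubit operator. Products of two distinct $s_j$ are at most $1/4$, so $s_j-\kappa\ge3s_j/4$ and

$$
(s_i-\kappa)(s_j-\kappa)\ge\tfrac9{16}s_is_j\ge(s_is_j)^2 .
$$

Each brace is therefore PPT, and $R\in K$ by (E1).

It follows that $\sigma=\Lambda(\rho)+\varepsilon R$ is separable, with

$$
\operatorname{Tr}\sigma\le1+3\varepsilon\le4,\qquad \langle\Phi|\sigma|\Phi\rangle\le(1+\varepsilon)\lambda/3\le\lambda .
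$$

Moreover, $\Lambda(\rho+\varepsilon N)=\sigma+5C_0tN_0$. For $W\in L_k^*$, Lemma 6 gives

$$
\operatorname{Tr}W\Lambda(\rho+\varepsilon N)\ge C_0t\big(5(q+\lambda r)-4q-\lambda\max\{r,0\}\big).
$$

The right side is nonnegative if $r\ge0$. If $r<0$, it is nonnegative because $q+\lambda r\ge8q/9$. The bipolar theorem gives $\Lambda(\rho+\varepsilon N)\in L_k$, and hence the claim. ∎

## Appendix B: Proof of Theorem 3(b)

Order the eigenvalues of $\rho$ as $\lambda_1\le\dots\le\lambda_9$, and let $\psi$ be an eigenvector for $\lambda_1$. Define $F_k(\rho)=\rho+\varepsilon N$ as in Lemma 7 when its conditions on $k$, $\kappa$ and $\varepsilon$ hold. Otherwise put $F_k(\rho)=I$. This map sends $\mathrm{Sep}$ into $L_k$. Assume $k\ge k_0$, and let $C$ denote absolute constants.

*Averaging over the spectrum.* Condition on the ordered eigenbasis. This fixes $\varepsilon$ and leaves the distribution of the spectrum unchanged. Suppose $\varepsilon\le1$.

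Write $\lambda_i=G_i/T$ with $T=\sum_iG_i$, where $G$ has density

$$
\varphi(G)\propto\prod_iG_i^{-1/2}e^{-G_i}\qquad\text{on }\ \Omega=\{0<G_1<\dots<G_9\}.
$$

The eigenvalues of $TF_k(\rho)$ are

$$
AG=\big((1+\varepsilon)G_1,\ G_2+\varepsilon T,\ \dots,\ G_9+\varepsilon T\big).
$$

The linear map $A$ sends $\Omega$ into itself and has determinant $(1+\varepsilon)(1+8\varepsilon)\ge1$. Furthermore,

$$
\frac{\varphi(AG)}{\varphi(G)}=(1+\varepsilon)^{-1/2}\,e^{-\varepsilon(G_1+8T)}\prod_{i\ge2}(1+\varepsilon/\lambda_i)^{-1/2}\le1 .
$$

For every measurable $S\subseteq\Omega$, a change of variables gives $\Pr(G\in S)\ge\int_{\Omega\cap A^{-1}S}\varphi(AG)\,dG$. Therefore

$$
\Pr(AG\in S)-\Pr(G\in S)\le\mathbb E\Big(1-\frac{\varphi(AG)}{\varphi(G)}\Big)
\le\varepsilon+9\varepsilon\,\mathbb ET+8\,\mathbb E\min\{1,\varepsilon/\lambda_2\}.
$$

Here $\mathbb ET=9/2$. The sum of two specified unsorted eigenvalues has the Beta$(1,7/2)$ distribution, so a union bound over the 36 pairs gives $\Pr(\lambda_2<x)\le252x$. The right side is thus at most $C\varepsilon\log(e/\varepsilon)$.

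Take $S$ to be the set of $G$ whose operator lies in the cone $L_k$. By (4),

$$
u_k\le C\,\mathbb Eh(\varepsilon),\qquad
h(\varepsilon)=\begin{cases}\varepsilon\log(e/\varepsilon),&\varepsilon\le1,\\ 1,&\varepsilon>1.\end{cases}
$$

*Averaging over the eigenvector.* The vector $\psi$ is Haar distributed. Its squared Schmidt coefficients have density proportional to $\prod_{i<j}(s_i-s_j)^2$ on the simplex [20]. When $s_1\ge s_2\ge s_3$, this density is at most $Cs_2^2$, and $\kappa\ge s_2s_3/3$. Hence

$$
\Pr(\kappa<x)\le C\int_0^1s_2^2\,\frac{3x}{s_2}\,ds_2=O(x).
$$

Thus $\Pr(\varepsilon>y)\le\min\{1,Ct/y\}$, and

$$
\mathbb Eh(\varepsilon)=\int_0^1\log(1/y)\Pr(\varepsilon>y)\,dy=O\big(t\log^2(1/t)\big).
$$

Since $t=\Theta(1/m)$, the theorem follows. ∎

## Appendix C: Proof of Theorem 4

Relative to flat measure, $\mu_\theta$ has density proportional to $\prod_i\lambda_i^{-\theta}\big/\prod_{i<j}(\lambda_i-\lambda_j)^2$ for $\theta=0,1/2$. This is bounded below by a positive constant. It therefore suffices to bound the missed volume.

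*An exposed witness.* For Hermitian $W$, write $W(a)=(\langle a|\otimes I)W(|a\rangle\otimes I)$. For a unit vector $a$, put $p_j=|a_j|^2$, with indices modulo 3. Define $W_0$ by

$$
W_0(a)=\operatorname{diag}(4-3p_{j+2})_{j}-3[\bar a].
$$

This is the Choi matrix of three times the generalized Choi map with parameters $(1/3,4/3,1/3)$, and $\operatorname{Tr}W_0=18$. We use two results of Ha and Kye [16].

1. $W_0$ generates an exposed ray of $K^*$. That is, there is a separable state $\sigma_0$ such that the elements $W\in K^*$ with $\operatorname{Tr}W\sigma_0=0$ are exactly the nonnegative multiples of $W_0$.
2. $W_0(a)$ is singular exactly when $p$ is proportional to $(1,1,1)$ or to a cyclic shift of $(2,1,0)$.

By eigenvalue interlacing, the second smallest eigenvalue of $W_0(a)$ is at least 1. Direct expansion gives $\det W_0(a)=P(p)$, where

$$
P(p)=4(p_0+p_1+p_2)^3-27(p_0^2p_1+p_1^2p_2+p_2^2p_0+p_0p_1p_2).
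$$

We have $P(1,1,1+x)=9x^2+4x^3$. By cyclic symmetry, the Hessian of $P$ on the simplex is positive definite at the center. At $(2,1,0)$ we have $\partial P/\partial p_2=27$, so the determinant has a positive definite Hessian in the complex coordinate $a_2$. Thus, at each of its zeros, $\det W_0(a)$ is strongly convex in two real coordinates.

*Nearby witnesses.* Let $W\in K^*$ be sufficiently close to $W_0$. The nonnegative function $\det W(a)$ is then bounded below outside finitely many small charts. In each chart it is uniformly strongly convex on two-dimensional slices. Its sublevel set at height $y$ has diameter $O(\sqrt y)$ on each slice, and hence total Haar measure $O(y)$.

The second smallest eigenvalue of $W(a)$ is at least $1/2$. For fixed $a$, the event $\langle b|W(a)|b\rangle\le y$ therefore has probability at most $(2y)^2$ over Haar $b$. It is empty unless $\det W(a)=O(y)$. Consequently, for some $C_2\ge1$ and all such $W$,

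$$
\Pr_{a,b}\big(\langle a\otimes b|W|a\otimes b\rangle\le y\big)\le C_2y^3\qquad(y>0). \tag{C1}
$$

The set $\{W\in K^*:\operatorname{Tr}W=18\}$ is compact. By exposedness, every boundary point of $\mathrm{Sep}$ near $\sigma_0$ has a supporting witness in this set that is close to $W_0$. Let $B$ be the orbit of such a neighborhood under local unitaries. It is open in $\partial\mathrm{Sep}$, and each of its points has a supporting witness of trace 18 satisfying (C1).

*Missed volume.* Fix a hull with $m$ product vertices, and put $y=(2C_2m)^{-1/3}$. Fix $\sigma\in B$ and apply a Haar random local unitary $g$ to it and to its witness. By (C1) and a union bound, with probability at least $1/2$ the rotated witness exceeds $y$ at every vertex. Its value at $I/9$ is $2>y$. The hull then misses the whole segment

$$
(1-s)\,g\sigma g^\dagger+sI/9,\qquad 0\le s\le y/2,
$$

on which the witness takes the value $2s\le y$.

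Let $\nu$ be the normalized cone measure on $\partial\mathrm{Sep}$ with apex $I/9$. It is invariant under local unitaries, and $\nu(B)>0$. By Fubini's theorem, the missed fraction of the volume of $\mathrm{Sep}$ is at least

$$
\frac{\nu(B)}2\big(1-(1-y/2)^{80}\big)\ge\frac{\nu(B)}4\,(2C_2m)^{-1/3}.
$$

Equation (3) completes the proof. ∎
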